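# THE GROUPS OF ROTATIONS THAT OCCUR IN TILINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the range of the Radin–Sadun invariant. In every dimension, a group of rotations is the group of relative orientations of a substitution tiling system if and only if it is finitely generated and has algebraic traces. In the plane we prove an algebraic restriction for all tilings of finite local complexity, with no hierarchy assumed. We deduce that every substitution tiling of $\mathbb R^3$ with dense orientations becomes isotropic at a power-law rate. For the quaquaversal tiling we find the rate exactly, proving a bound conjectured by Draco, Sadun and Van Wieren.

AMS Classification: 52C22, 52C23, 37B52

## 1. Introduction, Definitions and Statement of Results

Radin and Sadun [RaS] attached to each substitution tiling system in $\mathbb R^m$ a subgroup of $SO(m)$, generated by the relative orientations of its tiles. They showed that its conjugacy class is a dynamical invariant, and computed it in several examples. Our main goal is to find all the values this invariant can take. For periodic tilings the corresponding question is answered by the crystallographic restriction. We will see that a restriction survives for substitution tilings, and that it is arithmetic.

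Two examples show what to expect. In the pinwheel tiling [Rad], with rotations written as complex numbers, the group is generated by $i$ and $(3+4i)/5$. In the quaquaversal tiling [CoR] it is generated by two rotations, of orders 4 and 6, about perpendicular axes. Both groups are dense, and both consist of matrices with algebraic entries. We show that algebraic entries are unavoidable, and that any finitely generated group of such matrices occurs.

**Substitution Tiling Systems**

Let $m\ge2$. We write a motion of $\mathbb R^m$ as $g=(r,t)$, where $gp=rp+t$ and $r=r(g)\in SO(m)$. Fix a finite alphabet $\mathcal A$ of polyhedra. A "tile" is a pair $(a,g)$ with $a\in\mathcal A$. It occupies the set $ga$, and has "type" $a$, "placement" $g$ and "orientation" $r(g)$. Thus tiles are marked, and different types may have the same shape.

A tiling has "finite local complexity" if only finitely many motions $g^{-1}g'$ arise from tiles $(a,g)$, $(a',g')$ that touch. The same is then true of tiles within any given distance of each other. Tilings whose tiles meet full face to full face have this property.

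A "substitution" $\phi$ with factor $\lambda>1$ assigns to each $a\in\mathcal A$ a patch $\phi a$ filling $\lambda a$. It acts on other tiles by $\phi(a,(r,t))=(r,\lambda t)\phi a$. Congruent copies of $\phi^na$ are "supertiles" of level $n$. The "substitution tiling system" $X_\phi$ consists of the tilings in which every finite patch lies in a supertile. We always assume that these tilings have finite local complexity, and that for some $n$ each $\phi^na$ contains tiles of all types.

A large ball in a tiling $x\in X_\phi$ is covered by one supertile, which is divided into supertiles of every lower level. So a ball of large radius $R$ contains a supertile of some level $\ell$ with $\lambda^\ell$ comparable to $R$.

For $x\in X_\phi$ and a type $j$, let $\mathcal O_j(x)$ be the group generated by all $r(g')r(g)^{-1}$, where $(j,g)$ and $(j,g')$ are tiles of $x$. In [RaS] its conjugacy class is shown to be independent of $x$ and $j$, and to be an invariant, under three further conditions:

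a) Tiles meet full face to full face, where faces may be subdivided as they must be for the pinwheel, and each $\phi a$ contains all types.

b) For each $n$, a tiling in $X_\phi$ has only one decomposition into supertiles of level $n$.

c) For each $a$, some $\phi^na$ with $n>0$ contains a tile of type $a$ and orientation 1.

**Theorem 1.** *For a subgroup $\Gamma$ of $SO(m)$ the following are equivalent.*

*i) $\Gamma=\mathcal O_j(x)$ for some tiling $x$ in a substitution tiling system and some type $j$.*

*ii) $\Gamma$ is finitely generated, and all its elements have algebraic trace.*

*iii) $\Gamma$ is finitely generated, and is conjugate in $SO(m)$ to a group of matrices with algebraic entries.*

*The system in i) can then be chosen to satisfy a), b) and c). Its tiles can be taken to be convex. Alternatively they can be taken pairwise incongruent and without symmetries, so that no marks are needed.*

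In the plane a restriction holds for tilings with no hierarchical structure, and even without any recurrence.

**Theorem 2.** *For every tiling of the plane with finite local complexity there is $c>0$ with the following property. In every disc, at least a fraction $c$ of the area is covered by tiles whose orientations differ from one another by algebraic rotations.*

Algebraicity controls how quickly a tiling becomes isotropic. For a ball $B$ in a tiling and a type $j$, put

$$\Delta_j(B)=\sup_\pi\Big\|\frac1{\operatorname{vol}B}\sum\pi(r(g))\Big\|,$$

where the sum is over the tiles $(j,g)$ contained in $B$, and $\pi$ runs over the nontrivial irreducible unitary representations of $SO(m)$. Up to normalization this is the operator discrepancy used in [LPS, DSV].

**Theorem 3.** *Let $m=3$ or $m\ge5$, and suppose some $\mathcal O_j(x)$, $x\in X_\phi$, is dense in $SO(m)$. Then there are $C,\delta>0$ such that $\Delta_b(B)\le CR^{-\delta}$ for every type $b$ and every ball $B$ of radius $R\ge1$ in every tiling of $X_\phi$.*

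The quaquaversal tiling has one type of tile and $\lambda=2$. Let $S$ be rotation by $\pi/2$ about the second axis and $T$ rotation by $\pi/3$ about the first. The eight tiles of the substitution have orientations $1,1,1,S,ST^3,S^2T^3,T^4,T^4S^2$ [DSV, §2]. Let $\mathcal L_\pi$ be the average of $\pi$ over these, so that $\mathcal L_\pi^n$ is its average over a supertile of level $n$.

**Theorem 4.** *The supremum of the spectral radii of the $\mathcal L_\pi$, over nontrivial irreducible $\pi$, is*

$$\omega=\frac{9+\sqrt{25+16\sqrt2}}{16}\approx0.9938289,$$

*and $\|\mathcal L_\pi^n\|\le C\omega^n$ with $C$ independent of $\pi$ and $n$. In particular Theorem 3 holds for this tiling with $\delta=-\log_2\omega\approx0.00893$.*

Draco, Sadun and Van Wieren [DSV] found numerically an eigenvalue near $0.99381$, and conjectured the upper bound $2^{-1/112}\approx0.9938303$. Bourgain and Gamburd [BoG] proved that the supremum is less than 1, Sugarman [Sug] proved that the eigenvalues are real, and Serre [Ser] identified the group as $S$-arithmetic.

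The work closest to Theorem 1 is that of Thurston and Kenyon on the expansions of planar tilings [Thu, Ke1, Ke2]. In particular Kenyon [Ke1] showed that expansions are algebraic even when tiles recur up to similarity, which essentially gives the necessity in Theorem 1 for $m=2$. From that work we take the ideas of deforming a tiling and of differentiating the resulting map; for deformations of tiles see also [SaW]. The estimates on nearly isometric maps go back to John [Joh]. Our construction uses Meyer's cut and project sets [Mey] and the collared tiles of [AnP].

## 2. The restriction on the group

Let $x$ be any tiling with finite local complexity, moved so that one of its tiles has placement 1. Let $\mathcal R\subset\mathbb R$ be the $\mathbb Q$-algebra generated by the entries of the finitely many motions $g^{-1}g'$ that arise from touching tiles. Every placement is a product of these motions, so it has entries in $\mathcal R$.

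We will treat the transcendental numbers in $\mathcal R$ as free parameters. Let the coordinates of $z_0\in\mathbb R^d$ be a transcendence basis for the fraction field of $\mathcal R$.

**Lemma 1.** *There are an open ball $U$ about $z_0$ and ring homomorphisms $\sigma_z:\mathcal R\to\mathbb R$, $z\in U$, such that $\sigma_{z_0}$ is the inclusion and each function $z\mapsto\sigma_z(\alpha)$ is analytic and algebraic over $\mathbb Q(z)$. This function is constant if and only if $\alpha$ is an algebraic number.*

Proof. The fraction field is $\mathbb Q(z_0)(\beta)$, where $\beta$ is a simple root of its minimal polynomial. By the implicit function theorem $\beta$ continues analytically as a root when $z_0$ is replaced by a nearby $z$. This embeds the field in the ring of analytic germs at $z_0$. The finitely many generators of $\mathcal R$ are defined on a common ball $U$.

If $\alpha$ is algebraic, $\sigma_z(\alpha)$ is a continuous root of a fixed polynomial, and so is constant. Conversely, choose a nonzero rational polynomial $P$ with $P(z,\sigma_z(\alpha))=0$ on $U$. If $\sigma_z(\alpha)=\alpha$ for all $z$, then every coefficient of $P(\cdot,\alpha)$ vanishes, so $\alpha$ is algebraic. ∎

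Applied to entries, $\sigma_z$ is a homomorphism from the motions with entries in $\mathcal R$ into the Euclidean group.

**Lemma 2.** *Let $0<\epsilon<1$. For every $z$ close enough to $z_0$ there is a diffeomorphism $F$ of $\mathbb R^m$ such that, for every tile $(a,g)$ of $x$ and every $p\in ga$,*

$$|F(p)-\sigma_z(g)g^{-1}p|\le\epsilon,\qquad\|DF(p)-\sigma_z(r(g))\,r(g)^{-1}\|\le\epsilon.\tag1$$

*Both $F$ and $F^{-1}$ are Lipschitz with constant $(1-\epsilon)^{-1}$.*

Proof. For a tile $\tau=(a,g)$ put $f_\tau=\sigma_z(g)g^{-1}$. Let $\chi_\tau$ be the convolution of the indicator function of $ga$ with a fixed smooth probability density supported in the unit ball. Then $\sum\chi_\tau=1$, and we set $F=\sum\chi_\tau f_\tau$.

Suppose $p\in ga$ lies in the support of $\chi_{\tau'}$, where $\tau'=(a',g')$. Then $e=g^{-1}g'$ belongs to a fixed finite set, and

$$f_{\tau'}=\sigma_z(g)\,[\sigma_z(e)e^{-1}]\,g^{-1}.$$

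The point $g^{-1}p$ lies in the bounded set $a$. Hence $f_{\tau'}-f_\tau$ and its derivative tend to zero at $p$ as $z\to z_0$, uniformly in $p$, $\tau$ and $\tau'$. The sum $F-f_\tau=\sum\chi_{\tau'}(f_{\tau'}-f_\tau)$ has boundedly many terms near $p$, and the $\chi_{\tau'}$ have bounded gradients. This gives (1).

So $DF$ and $(DF)^{-1}$ have norm at most $(1-\epsilon)^{-1}$. By Hadamard's global inverse function theorem $F$ is a diffeomorphism, and the Lipschitz bounds follow. ∎

**Definition.** Rotations $\gamma_1,\dots,\gamma_k$ "persist" in $x$ if there is $c>0$ such that, for every ball $B$ of sufficiently large radius $R$, there are a ball $B'\subset B$ of radius $cR$, motions $h_1,\dots,h_k$, and a rotation $u$ with these properties: $h_iB'\subset B$; $h_i$ takes each tile of $x$ meeting $B'$ to a tile of $x$; and $r(h_i)=u\gamma_iu^{-1}$.

**Lemma 3.** *If $\gamma_1,\dots,\gamma_k$ persist in $x$, every element of the group they generate has algebraic trace.*

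Proof. Take $z$ and $F$ as in Lemma 2, with $\epsilon=1/2$. The maps $p\mapsto F(np)/n$ have a subsequence converging locally uniformly to a bi-Lipschitz map. By Rademacher's theorem the limit is differentiable at some point, and its derivative $M$ there is invertible. Take smaller and smaller balls about that point, and scale each by a sufficiently large term of the subsequence. We obtain balls $B_n$ of radii $R_n\to\infty$ such that

$$F(p)-F(p')=M(p-p')+o(R_n)\quad\text{uniformly for }p,p'\in B_n.\tag2$$

Take $B'$ and $h_i$ for the ball $B_n$. Each $h_i$ is a quotient of two placements, so it has entries in $\mathcal R$. If $p\in B'$ lies in the tile $(a,g)$, then $h_ip$ lies in the tile $(a,h_ig)$. So (1) gives

$$|F(h_ip)-\sigma_z(h_i)F(p)|\le2\epsilon.$$

Subtracting these relations for two points of $B'$ and using (2), we find

$$M\,r(h_i)\,M^{-1}-\sigma_z(r(h_i))\longrightarrow0\quad\text{as }n\to\infty.$$

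The matrices involved are bounded, so the same holds with $r(h_i)$ replaced by any fixed word $w$ in the $r(h_i)$ and their inverses. The trace $\alpha$ of $w$ lies in $\mathcal R$. It equals the trace of the same word in the $\gamma_i$, so it does not depend on $n$. Taking traces gives $\sigma_z(\alpha)=\alpha$. This holds for all $z$ near $z_0$, hence on $U$, and Lemma 1 shows that $\alpha$ is algebraic. ∎

**Proof that i) implies ii).** Moving $x$ only conjugates $\mathcal O_j(x)$, so assume $(j,1)\in x$. The group is then generated by the orientations of the tiles of type $j$. Every large ball contains such a tile, so any one of them can be reached from $(j,1)$ by a chain of tiles of type $j$ with steps of bounded length. By finite local complexity only finitely many rotations $r(g)^{-1}r(g')$ occur in these steps. Hence $\mathcal O_j(x)$ is finitely generated.

Choose tiles $(j,(r_i,t_i))$ of $x$, $0\le i\le k$, whose orientations generate the group, with $(r_0,t_0)=1$. For a suitable $N$,

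$$\text{every }\phi^Na\text{ contains a congruent copy of this set of tiles.}\tag3$$

A ball $B$ of large radius $R$ contains a supertile of level $\ell$, with $\lambda^\ell$ comparable to $R$. By (3) it therefore contains the supertiles $g\,(r_i,\lambda^{\ell-N}t_i)\,\phi^{\ell-N}j$ for some motion $g$. The motion $h_i=g\,(r_i,\lambda^{\ell-N}t_i)\,g^{-1}$ takes the zeroth of these onto the $i$th, tile by tile, and $r(h_i)=r(g)r_ir(g)^{-1}$. The interior of the zeroth contains a ball of radius comparable to $R$. So the $r_i$ persist, and Lemma 3 applies. ∎

**Proof that ii) implies iii).** Let $\gamma_1,\dots,\gamma_k$ generate $\Gamma$. Consider the tuples $(\gamma_i')\in SO(m)^k$ on which every word has the same trace as on $(\gamma_i)$. They are the solutions of polynomial equations with real algebraic coefficients, and finitely many of the equations suffice. There is a real solution, so by the Tarski–Seidenberg theorem there is one with real algebraic entries.

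The two tuples define orthogonal representations of a free group with the same character, and these are therefore isomorphic. By polar decomposition they are conjugate in $O(m)$. After conjugating the $\gamma_i'$ by a diagonal reflection if necessary, they are conjugate in $SO(m)$. ∎

## 3. Systems with a prescribed group

Let $K\subset\mathbb R$ be a number field with ring of integers $\mathbb Z_K$. For $\alpha\in K$, let $|\alpha|^*$ be the largest modulus of its images under the other embeddings of $K$ in $\mathbb C$, or 0 if $K=\mathbb Q$. We use three standard consequences of the fact that $\mathbb Z_K$ is a lattice in $K\otimes\mathbb R$.

- Only finitely many $\alpha\in\mathbb Z_K$ have both $|\alpha|$ and $|\alpha|^*$ below a given bound.
- There are arbitrarily large $\lambda\in\mathbb Z_K$ with $|\lambda|^*\le1/2$.
- For large $\rho$, the set $\{\alpha\in\mathbb Z_K:|\alpha|^*\le\rho\}$ has bounded gaps in $\mathbb R$.

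Thin out the last set to a set $\Lambda_0$ whose gaps are bounded and at least 2, and let $\Lambda=\Lambda_0\cup(\Lambda_0+1)$. The hyperplanes on which one coordinate lies in $\Lambda$ cut $\mathbb R^m$ into a "grid" of boxes $q+Q'$. Here $q\in\Lambda^m$, and $Q'=\prod[0,w_i]$ has bounded sides. Every large ball contains many boxes for which $Q'$ is the unit cube $Q$.

A "$K$-polytope" is a convex polytope with nonempty interior and vertices in $K^m$.

**Lemma 4.** *Let $\mathcal P$ be a finite patch filling $Q$, whose types are $K$-polytopes and whose placements have entries in $K$. Suppose the set $\mathcal S$ of its orientations is closed under inversion, and let $\Gamma$ be the group $\mathcal S$ generates. Then there is a substitution $\psi$ on convex polytopes, with finite local complexity, such that $\psi Q$ contains a translate of $\mathcal P$ and:*

*(∗) All tiles of all $\psi^na$ have orientation in $\Gamma$. For any types $a,b$ and any $\gamma\in\Gamma$, the patch $\psi^na$ contains a tile of type $b$ and orientation $\gamma$ for all large $n$.*

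Proof. Choose a finite set $\mathcal N$ of linear forms over $\mathbb Z_K$, containing the coordinates and their negatives, so that each type in $\mathcal P$ is defined by finitely many inequalities

$$\nu(p)\le c,\qquad\nu\in\mathcal N,\quad c\in\mathbb Z_K.\tag4$$

Let $C$ bound $|c|^*$ for these inequalities, and also bound $|\nu(q)|^*$ for all $\nu\in\mathcal N$ and $q\in\Lambda^m$. Let $B_0$ be a ball containing the types in $\mathcal P$ and all the boxes $Q'$.

Call a polytope "admissible" if it has nonempty interior, lies in $B_0$, and is defined by inequalities (4) with $|c|^*\le2C$. The boxes $Q'$ and the types in $\mathcal P$ are admissible. Only the inequalities that define facets are needed, and for these $|c|$ is bounded. So there are finitely many admissible polytopes. We can therefore choose $\lambda\in\mathbb Z_K$, with $|\lambda|^*\le1/2$, so large that the interior of $\lambda P$ contains two unit cubes of the grid for every admissible $P$.

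To define $\psi P$, cut $\lambda P$ along the grid. Regard the piece in the box $q+Q'$ as a tile of type $Q'\cap(\lambda P-q)$ with placement $(1,q)$. This type is admissible, because

$$|\lambda c-\nu(q)|^*\le\tfrac12(2C)+C=2C.$$

For $P=Q$ only, replace one unit cube in the interior of $\lambda Q$ by the corresponding translate of $\mathcal P$. The alphabet consists of the admissible polytopes that occur in some $\psi^nQ$.

Clearly all orientations lie in $\Gamma$. Each $\psi P$ contains a tile $Q$ with orientation 1, so $\psi^2Q$ contains a tile $Q$ with each orientation in $\mathcal S\cup\{1\}$. Hence $\psi^na$ contains a tile $Q$ with any given orientation in $\Gamma$ once $n$ is large. A type $b$ occurs in some $\psi^kQ$, with some orientation $\gamma_b$. Applying the previous statement to $\gamma\gamma_b^{-1}$ proves (∗).

It remains to prove finite local complexity. Let two distinct tiles of a supertile touch, and let $g,g'$ be their placements. Passing to the smallest supertile of the hierarchy that contains both, we may assume they lie in $\psi^nP$ and descend from different tiles of $\psi P$. Each then meets the boundary of its own supertile of level $n-1$. The copies of $\mathcal P$ lie in the interiors of their parents, so neither line of descent passes through a copy of $\mathcal P$ after the first step. Therefore

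$$g=\Big(s,\ \lambda^{n-1}t+s\sum_{i=2}^n\lambda^{n-i}q_i\Big),\qquad q_i\in\Lambda^m,$$

where $(s,t)$ is one of the finitely many placements in $\psi P$. A similar formula holds for $g'$.

Since $|\lambda|^*\le1/2$, the entries of $g$ and $g'$ have bounded $|\cdot|^*$. They also have a common denominator independent of $n$. The same is then true of the entries of $g^{-1}g'$, and these are bounded in absolute value because the tiles touch. So only finitely many motions $g^{-1}g'$ occur. ∎

Property (∗) determines the group. Suppose $x\in X_\psi$ has a tile of orientation 1. Then all its orientations lie in $\Gamma$. It also contains a copy, rotated by some $u\in\Gamma$, of a supertile in which type $j$ has every orientation in $\mathcal S\cup\{1\}$. So $\mathcal O_j(x)\supset u\Gamma u^{-1}=\Gamma$, and $\mathcal O_j(x)=\Gamma$. Note also that (∗) implies c).

**Proof that iii) implies i).** After conjugating, $\Gamma$ has a finite generating set $\mathcal S$, closed under inversion, with entries in a number field $K\subset\mathbb R$. Cut $Q$ into equal slabs $Q_s$, one for each $s\in\mathcal S$. Regard $Q_s$ as a tile of type $s^{-1}Q_s$ with placement $(s,0)$. Lemma 4 now gives i). We make two changes to obtain a) and b), preserving (∗) in each.

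First we collar the tiles: we include in the type of a tile of $X_\psi$ the patch of all tiles touching it. There are finitely many collared types, and $\psi$ acts on them. Each occurs, together with its neighbors, in some $\psi^kQ$, so (∗) is preserved. Subdivide the boundary of each collared type along its intersections with its neighbors. The tiles now meet full face to full face.

Next fix a type $b$, and add two new types $b'$ and $b''$ with the same shape and faces as $b$. Let $a_1,\dots,a_k$ be the enlarged alphabet. When applying $\psi$ we read $b'$ and $b''$ as $b$. Fix a supertile $\Pi$ of $\psi$ containing distinct tiles $\tau_0,\dots,\tau_k$ of type $b$. By (∗), for large $N$ each $\psi^Na_i$ contains a copy of $\Pi$ and, outside that copy, every old type in every orientation in $\mathcal S\cup\{1\}$. Define $\phi a_i$ to be $\psi^Na_i$ with two changes in the chosen copy of $\Pi$: the tile $\tau_0$ is given type $b''$, and the tile $\tau_i$ is given type $b'$.

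Then $\phi$ satisfies a). It satisfies (∗) by the argument in Lemma 4. In any decomposition of a tiling into supertiles of level 1, each supertile contains exactly one tile of type $b''$. That tile determines the positions of $\tau_1,\dots,\tau_k$, which lie in the same supertile. Exactly one of them has type $b'$, and this determines the type and then the placement of the supertile. So $\phi$ is injective on tilings, hence so is $\phi^n$, and b) holds. The tiles are convex.

Finally we show how to do without marks. Subdivide one slab into $K$-polytopes, one of them a simplex $e$ with distinct edge lengths, before applying Lemma 4. After collaring and adding $b'$ and $b''$, choose in the interior of each $a_i$ a tile of shape $e$ from the subdivision $\lambda^{-n_i}\psi^{n_i}a_i$, with the $n_i$ distinct. Split $a_i$ into this simplex and the closure of its complement. The $2k$ pieces have no symmetries and are pairwise incongruent, since each is either a simplex or has a single simplicial cavity, and the sizes of the simplices are distinct.

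For large $N$ each piece, expanded by $\lambda^N$, is a union of tiles of $\psi^Na_i$. Make the changes of the preceding construction within each piece, now using tiles $\tau_0,\dots,\tau_{2k}$, and then split every tile. The same arguments give a), b) and (∗). This completes the proof of Theorem 1. ∎

The freedom to choose $\mathcal P$ has other uses. Savinien asked for which $n$ a substitution tiling with dense orientations can have $n$-fold symmetry. Examples were known for particular values of $n$ [FSD, Say].

**Corollary 1.** *For every $n\ge3$ there is a planar substitution tiling system with dense orientations that contains a tiling invariant under rotation by $2\pi/n$.*

Proof. Let $K$ contain $\cos(2\pi/n)$ and $\sin(2\pi/n)$. Let $\mathcal P$ contain a small regular $n$-gon, cut into $n$ rotated copies of one triangular tile. Cut the rest of $Q$ into $K$-polygons. Give two of these the orientations $(3\pm4i)/5$, which have infinite order, and give the others orientation 1.

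Apply Lemma 4, and center the $n$-gon at the origin. Its images under the powers of $\psi$ are invariant under the rotation, lie in supertiles, and cover larger and larger discs. By compactness a subsequence converges to an invariant tiling in $X_\psi$. ∎

**Corollary 2.** *There is a substitution $\psi$ in $\mathbb R^4$, with rational polytopes as tiles, for which no algorithm decides whether a given rational rotation is the orientation of a tile in some $\psi^na$.*

Proof. The unit quaternions $(3+4i)/5$ and $(3+4j)/5$ generate a free group $F_2$ of rank 2 [Swi]. Left and right multiplication embed $F_2\times F_2$ in $SO(4,\mathbb Q)$. By [Mih], $F_2\times F_2$ has a finitely generated subgroup $\Gamma$ with undecidable membership problem. Apply Lemma 4 with $K=\mathbb Q$. By (∗), the orientations that occur are exactly the elements of $\Gamma$. ∎

## 4. Planar tilings without a substitution

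We now prove Theorem 2. Let $x$ be a planar tiling with finite local complexity, and keep the notation of §2. Write rotations as complex numbers, with $\sigma_z$ acting on real and imaginary parts.

The orientations of the tiles generate a finitely generated abelian group $G$. Let $G_0$ be the subgroup of its algebraic elements. Roots of algebraic numbers are algebraic, so $G/G_0$ is free abelian. Let $u_1,\dots,u_n\in G$ represent a basis. We may assume $n\ge1$.

For $z\in U$ the formula $\xi_z(u)=\sigma_z(u)/u$ defines a character of $G/G_0$. Write $\xi_z(u_j)=e^{i\theta_j(z)}$, with $\theta_j$ analytic on $U$ and $\theta_j(z_0)=0$. The next lemma is a classical fact about logarithms of algebraic functions; compare [Ax].

**Lemma 5.** *The functions $\theta_1,\dots,\theta_n$ are linearly independent over $\mathbb R$.*

Proof. The functions $v_j(z)=\sigma_z(u_j)$ generate a finite extension of $\mathbb C(z)$. This is the function field of a normal projective variety. By Lemma 1 no nontrivial monomial in the $v_j$ is constant. So their divisors are linearly independent over $\mathbb Z$, and hence over $\mathbb R$.

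A relation $\sum c_j\theta_j=0$ gives $\sum c_j\,dv_j/v_j=0$. Taking the residue along each prime divisor gives $\sum c_j\operatorname{div}v_j=0$. So every $c_j$ is zero. ∎

**Proof of Theorem 2.** Let $u(p)$ be the orientation of the tile at $p$. We claim there is a ball $U'\subset U$ about $z_0$ such that, for every $z\in U'$ and every disc $B$,

$$\Big|\frac1{\operatorname{area}B}\int_B\xi_z(u(p))\,dp\Big|\ge1-\frac1{8n^2}.\tag5$$

Take $F$ from Lemma 2, and rescale it so that $B$ becomes the unit disc and $F(0)=0$. By the Arzelà–Ascoli theorem, the rescaled map is uniformly close to a linear isometry when $\epsilon$ is small, independently of $B$ and $z$. By the divergence theorem the average of $DF$ over $B$ is then close to an orthogonal matrix. By (1), $DF(p)$ is within $\epsilon$ of multiplication by $\xi_z(u(p))$. This proves (5).

Give $B$ its normalized area measure. By (5), the function $\xi_z\circ u$ is within $1/(2n)$ in $L^2(B)$ of a constant of modulus 1. A product of $n$ such functions is within $1/2$ of a constant of modulus 1, so its average has modulus at least $1/2$.

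The products $\xi_{z_1}\cdots\xi_{z_n}$, with $z_1,\dots,z_n\in U'$, cover a nonempty open subset $W$ of the torus dual to $G/G_0$. To see this, put $\theta=(\theta_1,\dots,\theta_n)$. The images of $D\theta(z)$, $z\in U'$, span $\mathbb R^n$, since otherwise Lemma 5 would fail. So $\theta(z_1)+\dots+\theta(z_n)$ is a submersion at some point of $(U')^n$.

For $\kappa\in G/G_0$ let $\mu(\kappa)$ be the fraction of $B$ covered by tiles with orientation in $\kappa$. We have shown that $|\hat\mu|\ge1/2$ on $W$. By Parseval's identity,

$$\max_\kappa\mu(\kappa)\ge\sum_\kappa\mu(\kappa)^2=\int|\hat\mu|^2\ge\tfrac14|W|,$$

where $|W|>0$ is the Haar measure of $W$. This bound does not depend on $B$. ∎

**Corollary 3.** *Suppose copies of finitely many polygons tile the plane edge to edge, and the orientations become uniformly distributed in some sequence of discs. Then there is an integer combination $\theta$ of the angles of the polygons such that $e^{i\theta}$ is algebraic and is not a root of unity.*

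Proof. Position each polygon of the alphabet with one edge horizontal. Then $G$ lies in the group generated by $-1$ and the numbers $e^{i\alpha}$, where $\alpha$ runs over the angles. If $G_0$ were finite, Theorem 2 would give a fixed fraction of every disc covered by translates of one tile, contrary to the hypothesis. So the finitely generated abelian group $G_0$ has an element of infinite order. Its square is the required $e^{i\theta}$. ∎

For example, by Lindemann's theorem no such tiling exists if all the angles lie in $\mathbb Q+\mathbb Q\pi$.

## 5. Rates of approach to isotropy

We use the following result of Benoist and de Saxcé, which extends [BoG].

**Spectral Gap Theorem** [BdS, Theorem 1.2]. *Let $\mu$ be a probability measure on a connected compact simple Lie group. Suppose its support generates a dense subgroup, and acts on the Lie algebra by matrices with algebraic entries in some fixed basis. Then convolution by $\mu$ has spectral radius less than 1 on the $L^2$ functions of mean zero.*

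**Proof of Theorem 3.** Take the generators $r_0=1,r_1,\dots,r_k$ and the integer $N$ of (3). By Theorem 1 the Spectral Gap Theorem applies to the uniform measure on the $r_i^{\pm1}$. So in every nontrivial irreducible $\pi$, each unit vector is moved by some $r_i$ through a distance bounded away from zero. By the parallelogram law there is $\kappa>0$, independent of $\pi$, with

$$\Big\|\sum_{i=0}^k\pi(r_i)\Big\|\le k+1-\kappa.\tag6$$

Let $\Sigma_n(a)$ be the sum of $\pi(r(g))$ over the tiles $(b,g)$ of the given type $b$ in $\phi^na$, and let $s_n=\max_a\|\Sigma_n(a)\|/\operatorname{vol}a$. We have

$$\Sigma_{n+N}(a)=\sum_{(a',g)\in\phi^Na}\pi(r(g))\,\Sigma_n(a').$$

By (3), $k+1$ of these terms add up to $\pi(u)\sum_i\pi(r_i)\,\Sigma_n(j)$ for some rotation $u$. So (6) gives

$$\|\Sigma_{n+N}(a)\|\le(\lambda^{mN}\operatorname{vol}a-\kappa\operatorname{vol}j)\,s_n.$$

Hence $s_n\le C\lambda^{(m-\delta)n}$, with $C$ and $0<\delta<1$ independent of $\pi$.

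Now cover a neighborhood of $B$ by one supertile. Group the tiles contained in $B$ into maximal supertiles of its hierarchy contained in $B$. One of level $n$ lies within $O(\lambda^n)$ of $\partial B$. So there are $O((R/\lambda^n)^{m-1})$ of them, and none unless $\lambda^n=O(R)$. Their total contribution has norm at most a constant times

$$\sum_{\lambda^n=O(R)}(R/\lambda^n)^{m-1}\lambda^{(m-\delta)n}=O(R^{m-\delta}).\qquad∎$$

For Theorem 4 we use a theorem on modular forms, in the manner of [LPS]. Nonzero quaternions act on $\mathbb R^3$ by conjugation, and so act in each representation of $SO(3)$.

**Theorem of Eichler and Deligne** [Eic, Del]. *Let $\mathfrak M$ be a maximal order of class number one in the definite rational quaternion algebra of prime discriminant $q$, and let $p\ne q$ be prime. For every nontrivial irreducible representation $\pi$ of $SO(3)$, the self-adjoint operator*

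$$\frac1{|\mathfrak M^\times|}\sum_{\alpha\in\mathfrak M,\ \alpha\bar\alpha=p}\pi(\alpha)$$

*has norm at most $2\sqrt p$.*

Indeed, if $\dim\pi=2\ell+1$, its nonzero eigenvalues multiplied by $p^\ell$ are Hecke eigenvalues of cusp forms of weight $2\ell+2$ and level $q$, to which Deligne's bound applies.

From now on we write $S$ and $T$ also for $\pi(S)$ and $\pi(T)$. Let $E_3$ and $E_6$ be the averages over the dihedral groups $D_3=\langle T^2,S^2\rangle$ and $D_6=\langle T,S^2\rangle$.

**Lemma 6.** *Let $Y=(E_6+E_6SE_6)/2$. The supremum of $\|Y\|$ over nontrivial irreducible $\pi$ is $\frac12+\frac{\sqrt2}3$.*

Proof. Let $\zeta=(1+\sqrt3\,i)/2$. The ring $\mathfrak M=\mathbb Z[\zeta]+\mathbb Z[\zeta]j$ is a maximal order of discriminant 3, and has class number one. The quaternions $\zeta$, $j$ and $1+j$ act as $T^2$, $S^2$ and $S$. The norm of $u+vj$ is $|u|^2+|v|^2$. So there are 12 units, which act as $D_3$, and 36 elements of norm 2, namely the $\zeta^a+\zeta^bj$.

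These 36 elements form the single double coset $\mathfrak M^\times(1+j)\mathfrak M^\times$. Indeed $\zeta^a(1+j)\zeta^b=\zeta^{a+b}+\zeta^{a-b}j$ gives those whose exponents have equal parity, and right multiplication by $j$ gives the others. For $p=2$ the operator in the theorem above is therefore $3E_3SE_3$. Since $E_6=E_6E_3=E_3E_6$, we get $\|E_6SE_6\|\le2\sqrt2/3$. This is the upper bound.

For the lower bound let $\Gamma=\langle S,T\rangle$. The group $D_6\cap SD_6S^{-1}=\langle S^2,T^3\rangle$ has index 3 in $D_6$. So, in the regular representation of $\Gamma$, the operator $3E_6SE_6$ is the adjacency operator of a 3-regular graph on $\Gamma/D_6$. This graph has at least as many closed walks of each length at each vertex as the 3-regular tree. The top of its spectrum is thus at least $2\sqrt2$ [Kes], and $Y$ has norm at least $\frac12+\frac{\sqrt2}3$ in the regular representation.

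As $\dim\pi\to\infty$, the normalized character of $\pi$ tends to 0 at every rotation other than 1. So the normalized trace of $Y^n$ in $\pi$ tends to the coefficient of 1 in $Y^n$, regarded as an element of the group algebra. The $n$th root of this coefficient tends to the norm of the positive operator $Y$ in the regular representation. The lower bound follows. ∎

**Proof of Theorem 4.** We first put $\mathcal L_\pi$ in triangular form; compare [Sug]. We have

$$8\mathcal L_\pi=3+S^2T^3+S(1+T^3)+T^4(1+S^2).$$

Let $V_{\pm\pm}$ be the joint eigenspaces of the commuting involutions $S^2$ and $T^3$, in that order. Since $S^{-1}T^3S=S^2T^3$, the operator $S$ preserves $V_{++}$ and maps $V_{-+}$ into $V_{--}$. The operator $T^2+T^4$ preserves all four spaces. The operator $T^4-T^2$ commutes with $T^3$ and anticommutes with $S^2$.

It follows that the only off-diagonal blocks of $\mathcal L_\pi$ map $V_{++}$ to $V_{-+}$, and $V_{-+}\oplus V_{+-}$ to $V_{--}$. Put $P_1=(1+S)/2$ and $P_2=(1+T^2+T^4)/3$. The diagonal blocks of $8\mathcal L_\pi$ are

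$$1+4P_1+3P_2\ \text{ on }V_{++},\qquad1+3P_2\ \text{ on }V_{+-},\qquad2\ \text{ on }V_{-+},\qquad4\ \text{ on }V_{--}.$$

All four are positive self-adjoint operators, and the last three have norm at most 4.

On $V_{++}$ both $P_1$ and $P_2$ are orthogonal projections, and $P_2=E_6$. Let $c$ be the norm of $P_1P_2$ on $V_{++}$, so that $c^2=\|P_2P_1P_2\|=\|Y\|$. The norm of $4P_1+3P_2$ equals that of the block operator

$$\begin{pmatrix}4P_1&\sqrt{12}\,P_1P_2\\ \sqrt{12}\,P_2P_1&3P_2\end{pmatrix},$$

since the two have the forms $ZZ^*$ and $Z^*Z$. This norm is at most the top eigenvalue $\frac12(7+\sqrt{1+48c^2})$ of the numerical matrix with diagonal entries $4,3$ and off-diagonal entries $\sqrt{12}\,c$. When $c>0$ equality holds, as one sees by restricting to a top pair of singular vectors of $P_1P_2$.

By Lemma 6 the supremum of $48c^2$ is $24+16\sqrt2$. The supremum of the spectral radii of the $\mathcal L_\pi$ is therefore

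$$\frac18\Big(1+\frac{7+\sqrt{25+16\sqrt2}}2\Big)=\omega.$$

On the invariant subspace $V_{+-}\oplus V_{-+}\oplus V_{--}$, the triangular form gives $\|\mathcal L_\pi^n\|=O(n2^{-n})$ uniformly in $\pi$. The remaining diagonal block has norm at most $\omega$, and $\omega>1/2$. Hence $\|\mathcal L_\pi^n\|\le C\omega^n$. The last paragraph of the proof of Theorem 3 now applies with $\delta=-\log_2\omega$. ∎

## 6. Conclusion

The groups of relative orientations of substitution tiling systems are exactly the finitely generated groups of rotations with algebraic traces. The restriction comes from rigidity: a transcendental parameter lets one deform the tiling by a bi-Lipschitz map, and such a map cannot change a rotation that persists at all scales. The converse comes from cutting polytopes along a grid whose coordinates have bounded conjugates.

Some questions are not settled here. We do not know whether Theorem 2 has an analogue in higher dimensions, or whether transcendental rotations can occur in polyhedral substitutions without finite local complexity. Theorem 3 omits $m=4$ only because the spectral gap theorem we quote is stated for simple groups.
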